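\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\CPbar}{\overline{\mathbb{CP}^2}}

\begin{document}

\title[Slice-torus invariants and adjunction inequalities]{Slice-torus invariants satisfy no universal adjunction inequality in non-zero homology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ozsv\'ath--Szab\'o invariant $\tau$ and the Rasmussen invariant $s$ satisfy an adjunction inequality for surfaces in connected sums of $\CPbar$. We show that no inequality of this kind holds for all slice-torus invariants in any non-zero homology class. For each prime $q$ we obtain a slice-torus invariant $y_q$ from the equivariant Seiberg--Witten--Floer cohomology of $q$-fold cyclic branched covers. In every class which is not divisible by $q$, there are smooth discs on whose boundaries $y_q$ is arbitrarily large. For $q=2$ the result applies to the invariant $q_M$ of Iida and Taniguchi.
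\end{abstract}

\maketitle

\section{Introduction}

In this paper we address the question of whether the adjunction inequality in negative definite $4$-manifolds is a property of all slice-torus invariants. A \emph{slice-torus invariant} \cite{liv,lew} is a homomorphism $y$ from the smooth knot concordance group $\mathcal{C}$ to $\mathbb{R}$ such that $y(K) \le g_4(K)$ for all knots $K$, with equality for positive torus knots. The basic examples are $\tau$ and $s/2$.

Let $X_k$ denote the complement of an open ball in $\#^k \CPbar$, and identify $H_2(X_k,\partial X_k;\Z)$ with $\Z^k$ in the standard way. Suppose that $K$ bounds a smooth, connected, oriented, properly embedded surface $F \subset X_k$ in the class $a = (a_1,\dots,a_k)$. The adjunction inequality for $y$ is the statement
\begin{equation}\label{equ:adj}
y(K) \le g(F) + \frac{1}{2}\sum_{i=1}^k \left( a_i^2 - |a_i| \right).
\end{equation}
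For $y = \tau$ this is due to Ozsv\'ath and Szab\'o \cite{os4}. For $y = s/2$ it was proven by Manolescu, Marengon, Sarkar and Willis when $a=0$ \cite{mmsw} and by Ren in general \cite{ren}. Many common features of $\tau$ and $s$, such as the crossing change and slice-Bennequin inequalities, follow from the slice-torus axioms alone. Our main result shows that (\ref{equ:adj}) does not. Moreover it cannot be repaired, in any non-zero class, by enlarging the right hand side.

\begin{theorem}\label{thm:main}
For each prime $q$ there is a slice-torus invariant $y_q$ with the following property. If $a \in H_2(X_k,\partial X_k;\Z)$ is not divisible by $q$, then $y_q$ is unbounded above on the set of knots which bound a smooth disc in $X_k$ in the class $a$. For $q=2$ we may take $y_2$ to be the Iida--Taniguchi invariant $q_M$ \cite{it}.
\end{theorem}

The zero class behaves differently. We have $y_q \le \theta^{(q)}$, where $\theta^{(q)}$ is the concordance invariant of Baraglia \cite{bar}, so $y_q$ satisfies (\ref{equ:adj}) when $a=0$ by \cite[\S 6]{bar}. We do not know whether every slice-torus invariant does.

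Theorem \ref{thm:main} is deduced from a quantitative result. Regard $X_1$ as the disc bundle of Euler number $-1$ over a sphere $E$. Suppose that $K$ bounds a disc in $X_1$ which meets $E$ transversally in $m+b$ positive and $b$ negative points, where $m \ge 1$. We say that such a disc has \emph{type} $(m,b)$. Its homology class is $m$. Adding $b$ tubes along arcs in $E$, and replacing the remaining $m$ fibre discs by the fibre surface of the torus link $T_{m,m}$, we find
\begin{equation}\label{equ:trivial}
g_4(K) \le b + \frac{m(m-1)}{2}.
\end{equation}
The content of the adjunction inequality is that for $\tau$ and $s/2$ the term $b$ can be dropped. For $y_q$ the whole of this term is needed.

\begin{theorem}\label{thm:quant}
Let $m \ge 1$ and let $q$ be a prime not dividing $m$. There is a constant $C(m,q)$, with $C(1,q) = 0$, such that for every $b \ge 0$ there is a knot $K$ which bounds a disc of type $(m,b)$ in $X_1$ and satisfies
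\[
y_q(K) \ge b - C(m,q).
\]
\end{theorem}

Taking $m=1$ and comparing with (\ref{equ:adj}) and (\ref{equ:trivial}) gives the following.

\begin{corollary}
For every prime $q$ and every $b \ge 0$ there is a knot $K$, bounding a disc of degree one in $X_1$, such that $y_q(K) = g_4(K) = b$, while $\tau(K) \le 0$ and $s(K) \le 0$.
\end{corollary}

The closest earlier result that we know of is due to Iida, Sano, Sato and Taniguchi \cite{isst}. They show that $q_M(-9_{42}) = 1$ and that $+1$ surgery on $-9_{42}$ bounds a contractible $4$-manifold. It follows that $q_M$ violates (\ref{equ:adj}) by $1$ for a disc of degree one in a homotopy $\CPbar$. Connected sums of this example increase the violation only by increasing $b_2$, so they leave room for an inequality with a different dependence on $a$. It has also been observed that adjunction can fail for some stable homotopy refinements of $s$ (see \cite{ren2}), but this does not concern slice-torus invariants.

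Our knots are band sums of the components of a torus link $T_{m+2b,m+2b}$ in which the orientation of $b$ components has been reversed. These are the links to which the proofs in \cite{mmsw,ren} are reduced. When $q$ does not divide $m$, the rational homology cobordism class of the $q$-fold branched cover of such a link is independent of $b$. We then show that attaching a highly twisted band changes the Floer homology of the cover, in the relevant spin$^c$-structure, only by a shift of degree. Each such band raises our lower bound for $y_q$ by $1/2$.

\subsection{Structure of the paper}

Section \ref{sec:branch} fixes notation for branched covers and describes the cobordism associated to a band. The invariants $y_q$ are constructed in Section \ref{sec:inv}, where we bound them from below in terms of Heegaard Floer homology. Section \ref{sec:band} deals with highly twisted bands and Section \ref{sec:links} with torus links. The two theorems are proven in Section \ref{sec:discs}.

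\section{Branched covers and bands}\label{sec:branch}

Throughout the paper $q$ is a prime and $\F = \Z/q\Z$. Floer homology has coefficients in $\F$ unless stated otherwise. We write $-K$ for the concordance inverse of $K$, and positive torus knots have negative signature.

Let $F$ be an oriented, properly embedded surface in $D^4$ or $[0,1] \times S^3$, or an oriented link in $S^3$. Let $lk$ be the homomorphism from the first homology of its complement to $\Z$ which sends every oriented meridian to $1$. Its reduction mod $q$ defines the $q$-fold cyclic branched cover, whose projection we denote by $\pi$. For a link $L$ the cover is written $\Sigma_q(L)$.

Pull back the spin structure of the base to the complement of the branch set. If $q$ is odd, this extends over the branch set. If $q=2$, it extends after twisting by the mod $2$ class $(lk \circ \pi_*)/2$. We obtain a spin structure $\s_0$ on each of these covers, compatibly with restriction to the boundary. For a knot $K$, the underlying spin$^c$-structure on $\Sigma_q(K)$ is the one used in \cite{bar,it}.

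For a knot $K$, let $\sigma^{(q)}(K)$ be the sum of the Levine--Tristram signatures of $K$ at the non-trivial $q$-th roots of unity. It equals the signature of the $q$-fold cover of $D^4$ branched over any connected oriented surface bounding $K$ \cite{viro}.

If $L$ is an oriented link such that $\Sigma_q(L)$ is a rational homology sphere, we set
\[
\ell_q(L) = \min\{ i \; | \; HF^+_i(-\Sigma_q(L),\s_0) \ne 0 \}.
\]
By the exact sequence relating $\widehat{HF}$ and $HF^+$, this is also the lowest degree of $\widehat{HF}(-\Sigma_q(L),\s_0)$. By duality, $-\ell_q(L)$ is the highest degree of $\widehat{HF}(\Sigma_q(L),\s_0)$.

Let $B$ be a band attached to $L$ compatibly with the orientation. For $t \in \Z$, let $L_t$ be the result of the band move after inserting $t$ full twists into $B$. Let $W_t$ be the cover of $[0,1] \times S^3$ branched over the saddle cobordism from $L$ to $L_t$. We use the following form of the standard handle decomposition of $W_t$ (cf.\ \cite{ak}).

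\begin{lemma}\label{lem:handles}
The cobordism $W_t$ is obtained from $[0,1] \times \Sigma_q(L)$ by attaching a $1$-handle and then $2$-handles along a link $J_1 \cup \dots \cup J_q \subset \Sigma_q(L) \# (S^1 \times S^2)$ which is independent of $t$. Each $J_i$ meets the belt sphere of the $1$-handle transversally in a single point. For a suitable choice of the direction of twisting, the framing of $J_i$ is $\lambda_i - t\mu_i$, where $\mu_i$ is the meridian and $\lambda_i$ is a longitude independent of $t$.
\end{lemma}
\begin{proof}
The preimage of the core of $B$ is a graph $\Theta \subset \Sigma_q(L)$ with two vertices joined by $q$ edges. The height function on $W_t$ has a single critical point, lying over the saddle, with local model $x^2 - y^2 + \mathrm{Re}(w^q)$ for $(x,y,w) \in \mathbb{R}^2 \times \mathbb{C}$. Its descending set is the cone on $\Theta$, so $W_t$ is the union of a collar on $\Sigma_q(L)$ and a regular neighbourhood of this cone. The cone on the two vertices is the core of a $1$-handle. The cones on the edges give the cores of $q$ $2$-handles, each running once over the $1$-handle. Along the edges their framings are determined by the lifts of $B$. Since $\pi$ is an orientation preserving local diffeomorphism over the middle of $B$, a full twist inserted there leaves $\Theta$ unchanged and alters all $q$ framings by one, with the same sign.
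\end{proof}

\section{Slice-torus invariants from equivariant Seiberg--Witten--Floer cohomology}\label{sec:inv}

For a knot $K$, define
\[
\kappa_q(K) = \frac{\sigma^{(q)}(K)}{4} - \ell_q(K).
\]
The goal of this section is the following proposition.

\begin{proposition}\label{prop:y}
For each prime $q$ there is a slice-torus invariant $y_q \le \theta^{(q)}$ such that
\begin{equation}\label{equ:lower}
(q-1)\, y_q(K) \ge -\frac{\sigma^{(q)}(K)}{2} - \max\{0,\kappa_q(K)\}
\end{equation}
for all knots $K$. We may take $y_2 = q_M$.
\end{proposition}

For $q=2$ this follows from \cite[Theorems 1.10 and 1.11]{it}, which say that $q_M$ is a slice-torus invariant and that $\ell_2(K) - 3\sigma^{(2)}(K)/4 \le q_M(K) \le \theta^{(2)}(K)$. So for the rest of the section we assume that $q$ is odd.

We first state what we need from \cite{bh} and \cite[\S\S 3--4]{bar}. Let $G = \Z_q$ act on $Y = \Sigma_q(K)$ by covering transformations. There is a pointed $S^1 \times G$-space $I$, a Conley index associated to $(Y,\s_0)$, and one sets
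\[
HSW^* = \widetilde{H}^*_{S^1}(I;\F), \qquad HSW^*_G = \widetilde{H}^*_{S^1 \times G}(I;\F),
\]
with the same shift of degree in both. The graded $\F[U]$-module $HSW^*$ is dual to $HF^+_*(Y,\s_0)$. The group $HSW^*_G$ is a module over
\[
\mathcal{R} = H^*_{S^1 \times G}(pt;\F) = \F[U,R,S]/(R^2),
\]
where $\deg R = 1$ and $\deg U = \deg S = 2$. Its localisation $U^{-1}HSW^*_G$ is free of rank one over $U^{-1}\mathcal{R}$, on a homogeneous generator $\eta$. For $j \ge 0$, let $d_j(K) + 2j$ be the least degree of an element of $HSW^*_G$ whose image in the localisation is congruent to $S^jU^k\eta$ modulo $S^{j+1}$, for some $k \in \Z$. These numbers have the following properties:
\begin{itemize}
\item[(1)] Each $d_j(K)$ is a concordance invariant.
\item[(2)] $d_j(K) \ge -\sigma^{(q)}(K)/4$, with equality when $2j \ge (q-1)g_4(K) - \sigma^{(q)}(K)/2$.
\item[(3)] $d_{i+j}(K_1 \# K_2) \le d_i(K_1) + d_j(K_2)$.
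\end{itemize}
Let $j(K)$ be the least $j \ge 0$ with $d_j(K) = -\sigma^{(q)}(K)/4$, and set
\[
\varphi(K) = \frac{1}{q-1}\left( 2j(-K) - \frac{\sigma^{(q)}(K)}{2} \right).
\]
By (1)--(3), $\varphi$ is a subadditive function on $\mathcal{C}$ with $\varphi(0) = 0$. Baraglia's invariant is $\theta^{(q)} = \max\{0,\varphi\}$, and $\theta^{(q)} \le g_4$. Iida and Taniguchi proved that $\theta^{(q)}(K) = g_4(K)$ whenever $K$ is quasipositive \cite[\S 1]{it}.

The next lemma is an application of the Hahn--Banach theorem. A similar construction of slice-torus invariants, starting from the slice genus, is given in \cite{fll}.

\begin{lemma}\label{lem:hb}
There is a slice-torus invariant $y_q$ with $y_q \le \varphi$.
\end{lemma}
\begin{proof}
By subadditivity the limit $\overline{\varphi}(K) = \lim_{N \to \infty} \varphi(NK)/N$ exists and lies between $-\varphi(-K)$ and $\varphi(K)$. It defines a sublinear function on $V = \mathcal{C} \otimes \Q$. Let $V_+ \subset V$ consist of the non-negative rational combinations of positive torus knots. A non-empty connected sum $T$ of non-trivial positive torus knots is quasipositive and has $g_4(T) = \tau(T) > 0$, so $\varphi(T) = \tau(T)$. Hence $\overline{\varphi} = \tau$ on $V_+$. Put
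\[
p(v) = \inf_{T \in V_+} \left( \overline{\varphi}(v+T) - \tau(T) \right).
\]
Then $-\overline{\varphi}(-v) \le p(v) \le \overline{\varphi}(v)$. The function $p$ is sublinear, because $V_+$ is a convex cone and $\tau$ is linear. Also $p(-T) \le -\tau(T)$ for $T \in V_+$. By the Hahn--Banach theorem there is a $\Q$-linear map $y_q : V \to \mathbb{R}$ with $y_q \le p$. It satisfies $y_q \le \varphi \le g_4$ on $\mathcal{C}$, and $y_q(T) \ge \tau(T) = g_4(T)$ for each positive torus knot $T$.
\end{proof}

In \cite[\S 4]{bar} the quantity $\ell_q(K)$ is used to bound $j(-K)$ from below. What we require is an upper bound for $j(K)$.

\begin{lemma}\label{lem:j}
For every knot $K$ we have $2j(K) \le \max\{0,\kappa_q(K)\}$.
\end{lemma}
\begin{proof}
Let $h = -\ell_q(K)$ be the highest degree of $\widehat{HF}(Y,\s_0)$. The exact sequence
\[
\widehat{HF}_{i+2} \to HF^+_{i+2} \xrightarrow{\; U \;} HF^+_i \to \widehat{HF}_{i+1}
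\]
shows, after dualising, that $U : HSW^i \to HSW^{i+2}$ is an isomorphism for $i > h-1$.

Let $\Gamma$ be the unit circle in a faithful one-dimensional complex representation of $G$. Up to a unit, the Euler class of this representation is $S$. Set $N^* = \widetilde{H}^*_{S^1 \times G}(I \wedge \Gamma_+;\F)$, shifted in degree as before. The Gysin sequence reads
\[
HSW^{i-2}_G \xrightarrow{\; S \;} HSW^i_G \xrightarrow{\; \rho \;} N^i.
\]
Since $\Gamma$ is built from one free orbit of $0$-cells and one free orbit of $1$-cells, there is also an exact sequence
\[
HSW^{i-1} \to HSW^{i-1} \to N^i \to HSW^i \to HSW^i.
\]
All of these maps commute with $U$. By the five lemma, $U : N^i \to N^{i+2}$ is an isomorphism for $i > h$. So $N^i$ injects into $U^{-1}N^*$ for $i>h$.

Write $j = j(K)$ and suppose that $j > 0$ and $2j > \kappa_q(K)$. Then the number $i = 2j - \sigma^{(q)}(K)/4$ exceeds $h$. By the definition of $j(K)$, there is an $x \in HSW^i_G$ whose localisation is congruent to $S^jU^k\eta$ modulo $S^{j+1}$. In particular the localisation of $x$ is divisible by $S$, so $\rho(x)$ vanishes in $U^{-1}N^*$. Hence $\rho(x) = 0$, and $x = Sx'$ for some $x' \in HSW^{i-2}_G$. As $S$ is not a zero divisor in $U^{-1}\mathcal{R}$, the localisation of $x'$ is congruent to $S^{j-1}U^k\eta$ modulo $S^j$. Therefore
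\[
d_{j-1}(K) \le (i-2) - 2(j-1) = -\sigma^{(q)}(K)/4.
\]
By property (2) equality holds, which contradicts the minimality of $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:y} for odd $q$]
Take $y_q$ as in Lemma \ref{lem:hb}. Then $y_q \le \varphi \le \theta^{(q)}$ and
\[
(q-1)\,y_q(K) = -(q-1)\,y_q(-K) \ge -(q-1)\,\varphi(-K) = -\frac{\sigma^{(q)}(K)}{2} - 2j(K).
\]
Now apply Lemma \ref{lem:j}.
\end{proof}

\section{Highly twisted bands}\label{sec:band}

We begin with a single $2$-handle. Let $J$ be an oriented knot in a rational homology sphere $Y$, with meridian $\mu$ and framing $\lambda$. Let $f \in \Q$ be the linking number of $J$ with $\lambda$. If $E_J$ is the exterior of $J$, there is a unique class $z \in H_2(E_J,\partial E_J;\Q)$ with $\partial z = \lambda - f\mu$. We write $\|J\|$ for the Thurston norm of $z$. Let $W$ be the $2$-handle cobordism from $Y$ to the surgered manifold $Y'$. When $f \ne 0$, $Y'$ is a rational homology sphere and the signature of $W$ is the sign of $f$.

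\begin{lemma}\label{lem:surgery}
Suppose that $f > \|J\| + 1$ and that $\s$ is a spin structure on $W$. Then
\[
HF^+_i(Y',\s|_{Y'}) \cong HF^+_{i+1/4}(Y,\s|_Y)
\]
for all $i$.
\end{lemma}
\begin{proof}
We use the mapping cone formula for rationally null-homologous knots \cite[\S 6]{osq}, with the indexing and gradings of \cite{hl} (see also \cite[\S 4]{rao}). It may be stated as follows. Let $\hat{z} \in H_2(W;\Q)$ be the class obtained by capping off $z$ with the core of the handle. The extensions of $\s|_{Y'}$ over $W$ form a sequence $\mathfrak{x}_l$, $l \in \Z$, which we index so that the numbers
\[
s_l = \frac{1}{2}\left( \langle c_1(\mathfrak{x}_l), \hat{z} \rangle + f \right)
\]
satisfy $s_{l+1} = s_l + f$. Let $A_l$ and $B_l$ be the quotient complexes $\{\max(i,j-s_l) \ge 0\}$ and $\{ i \ge 0\}$ of the knot Floer complex $CFK^\infty(Y,J,\mathfrak{x}_l|_Y)$, taken with its symmetric, rational-valued Alexander grading. Thus $B_l = CF^+(Y,\mathfrak{x}_l|_Y)$. There are maps $v_l : A_l \to B_l$ and $h_l : A_l \to B_{l+1}$. The first is the projection. The second is the projection to $\{j \ge s_l\}$ followed by a homotopy equivalence. Then $HF^+(Y',\s|_{Y'})$ is the homology of the mapping cone of
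\[
\sum_l (v_l + h_l) : \bigoplus_l A_l \to \bigoplus_l B_l,
\]
in which the degrees of $A_l$ are raised by
\begin{equation}\label{equ:shift}
\frac{(2s_l - f)^2}{4f} - \frac{1}{4}.
\end{equation}
In \cite{osq} the formula is proven over $\Z$ with relative gradings. The remaining overall shift can be read off with $\Z/2\Z$ coefficients, where it is computed in \cite{hl}.

The Alexander gradings in which $\widehat{HFK}(Y,J)$ is non-zero have absolute value at most $(\|J\|+1)/2$ (see \cite{ni} and \cite[\S 2]{nw}). Hence $v_l$ is a quasi-isomorphism if $s_l > (\|J\|+1)/2$, and $h_l$ is a quasi-isomorphism if $s_l < -(\|J\|+1)/2$.

Take $\mathfrak{x}_0 = \s$. Since $c_1(\s) = 0$, we have $s_l = (l + 1/2)f$. By the assumption on $f$, the map $v_l$ is a quasi-isomorphism for all $l \ge 0$ and $h_l$ is a quasi-isomorphism for all $l \le -1$. The usual truncation of the cone cancels $A_l$ against $B_l$ for $l \ge 1$, and $A_l$ against $B_{l+1}$ for $l \le -1$. Only $A_0$ remains, and $v_0$ identifies its homology with $HF^+(Y,\s|_Y)$. For $l=0$ the shift (\ref{equ:shift}) is $-1/4$.
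\end{proof}

When a band is twisted, the $q$ framings in Lemma \ref{lem:handles} grow simultaneously. If the handles are attached one at a time, then both the framing and the Thurston norm of the next attaching circle may grow linearly in $t$. The point of the following proof is that the framing grows faster.

\begin{proposition}\label{prop:band}
Let $L$ be an oriented link such that $\Sigma_q(L)$ is a rational homology sphere, and let $L_t$ and $W_t$ be as in Lemma \ref{lem:handles}. For all sufficiently large $t$, $\Sigma_q(L_t)$ is a rational homology sphere, $W_t$ has signature $-(q-1)$, and
\[
\ell_q(L_t) = \ell_q(L) - \frac{q-1}{4}.
\]
\end{proposition}
\begin{proof}
Let $Y_0 = \Sigma_q(L) \# (S^1 \times S^2)$, and let $Y_k \subset W_t$ be the level reached after attaching the $2$-handles along $J_1,\dots,J_k$. The first $2$-handle cancels the $1$-handle, so $Y_1 = \Sigma_q(L)$, while $Y_q = \Sigma_q(L_t)$. We give each $Y_k$ the restriction of the spin structure $\s_0$ of $W_t$.

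Fix $k$ with $1 \le k \le q-1$ and assume inductively that $Y_k$ is a rational homology sphere for large $t$. Let $M$ be the exterior of $J_1 \cup \dots \cup J_{k+1}$ in $Y_0$. This manifold is independent of $t$. Orient the $J_i$ so that they all cross the belt sphere in the same direction. The belt sphere meets $M$ in a sphere $P$ with $k+1$ holes, which we orient so that
\[
\partial [P] = \mu_1 + \dots + \mu_{k+1}.
\]
For $1 \le i \le k$ the cycle $J_i - J_{k+1}$ is rationally null-homologous in $Y_0$. After adjusting by multiples of $[P]$, we obtain classes $z_i \in H_2(M,\partial M;\Q)$ and rational numbers $a_{ij}$, independent of $t$, such that
\[
\partial z_i = \lambda_i - \lambda_{k+1} + \sum_{j=1}^k a_{ij}\mu_j.
\]
Consider the linear equations
\[
t x_j + \sum_{i=1}^k a_{ij}x_i = c \quad (1 \le j \le k), \qquad x_1 + \dots + x_k = 1
\]
in the unknowns $x_1,\dots,x_k,c$. For large $t$ the first $k$ equations give $x_j = c\,(t^{-1} + O(t^{-2}))$. So there is a unique solution, and it satisfies
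\[
c = \frac{t}{k} + O(1), \qquad x_j = \frac{1}{k} + O(t^{-1}).
\]
The class $z' = c[P] - \sum_i x_i z_i$ has boundary
\[
\partial z' = (\lambda_{k+1} + c\mu_{k+1}) - \sum_{j=1}^k x_j(\lambda_j - t\mu_j).
\]
The exterior of $J_{k+1}$ in $Y_k$ is obtained from $M$ by Dehn filling along the slopes $\lambda_j - t\mu_j$, $1 \le j \le k$. So $z'$ caps off to a class $z$ in this exterior with $\partial z = \lambda_{k+1} + c\mu_{k+1}$. It follows that in $Y_k$ the framing $\lambda_{k+1} - t\mu_{k+1}$ has linking number $-f$ with $J_{k+1}$, where
\begin{equation}\label{equ:f}
f = t + c = \frac{k+1}{k}\, t + O(1).
\end{equation}
In particular, for large $t$, $Y_{k+1}$ is a rational homology sphere and the cobordism from $Y_k$ to $Y_{k+1}$ has signature $-1$.

Since $\chi(P) = 1-k$ and the $x_i$ are bounded, the Thurston norm of $z'$ in $M$ is at most $(k-1)c + O(1)$. A norm-minimising surface for an integral multiple of $z'$ may be chosen to meet each boundary torus in coherently oriented parallel essential curves. Capping off those on the first $k$ tori with meridian discs of the filling solid tori does not increase its complexity. Hence, as a knot in $Y_k$,
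\begin{equation}\label{equ:norm}
\|J_{k+1}\| \le \frac{k-1}{k}\, t + O(1).
\end{equation}

Now reverse orientations. The manifold $-Y_{k+1}$ is obtained from $-Y_k$ by a spin $2$-handle cobordism whose framing has linking number $f$. By (\ref{equ:f}) and (\ref{equ:norm}) we have $f - \|J_{k+1}\| \ge 2t/k - O(1)$, which exceeds $1$ for large $t$. Lemma \ref{lem:surgery} shows that the lowest degree of $HF^+(-Y_{k+1},\s_0)$ is $1/4$ less than that of $HF^+(-Y_k,\s_0)$. Combining the steps $k = 1,\dots,q-1$ proves the proposition.
\end{proof}

\section{Torus links with mixed orientations}\label{sec:links}

Fix $m \ge 1$ not divisible by $q$. For $b \ge 0$, let $L_{m,b} \subset S^3 \subset \mathbb{C}^2$ be the link of $m+2b$ distinct complex lines through the origin. We give $m+b$ components their complex orientation and the other $b$ components the opposite one. Thus $L_{m,0} = T_{m,m}$.

\begin{lemma}\label{lem:seifert}
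The manifold $Y = \Sigma_q(L_{m,b})$ is a rational homology sphere and $\ell_q(L_{m,b}) = -d(Y,\s_0)$, where $d$ is the Ozsv\'ath--Szab\'o correction term.
\end{lemma}
\begin{proof}
Let $u_i$ be linear forms defining the lines. Put $e_i = 1$ for the positively oriented components and $e_i = q-1$ for the others. As an oriented manifold, $Y$ is the link of the normalisation of the weighted homogeneous surface $w^q = \prod_i u_i^{e_i}$. It is Seifert fibred by the components of the preimages of the Hopf fibres. A Hopf fibre disjoint from $L_{m,b}$ has total linking number $m$ with it. Since $q$ does not divide $m$, the preimage of every Hopf fibre is connected, so the base of the Seifert fibration is $S^2$. Hence the resolution of the singularity exhibits $Y$ as the boundary of a negative definite star-shaped plumbing of spheres, in which all vertices other than the central one have weight at most $-2$. In particular $Y$ is a rational homology sphere, and the graph has at most one bad vertex.

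Let $r$ be the number of vertices. By \cite[Theorem 1.2]{osp}, $HF^+(-Y,\s_0;\Z)$ is a group of functions $\phi$ from the characteristic vectors representing $\s_0$ to $\Z[U,U^{-1}]/U\Z[U]$. A homogeneous $\phi$ has degree $\deg \phi(\xi) - (\xi^2 + r)/4$, for any $\xi$ with $\phi(\xi) \ne 0$. This group is therefore torsion-free and is supported in degrees at least $-\max_\xi (\xi^2+r)/4$. By \cite[Corollary 1.5]{osp}, this number equals $-d(Y,\s_0) = d(-Y,\s_0)$, a degree in which the group is non-zero. The same conclusions hold with coefficients in $\F$.
\end{proof}

Let $F_b \subset [0,1] \times S^3$ be the following oriented cobordism from $L_{m,0}$ to $L_{m,b}$. Group the $2b$ additional components into oppositely oriented pairs. Join the images in $\mathbb{CP}^1$ of the members of each pair by an arc, choosing the arcs to be disjoint from one another and from the image of $L_{m,0}$. The preimages of the arcs are $b$ annuli in $\{1\} \times S^3$. Push their interiors into $[0,1] \times S^3$ and take the union with $[0,1] \times L_{m,0}$. Let $Z_b$ be the $q$-fold cover branched over $F_b$.

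The surface $F_b$ has Euler characteristic zero. Double covers branched over such surfaces were studied by Donald and Owens \cite{do}, and the next argument follows theirs.

\begin{proposition}\label{prop:links}
The manifold $Z_b$ is a rational homology cobordism from $\Sigma_q(L_{m,0})$ to $\Sigma_q(L_{m,b})$. Moreover $\ell_q(L_{m,b}) = \ell_q(L_{m,0})$.
\end{proposition}
\begin{proof}
Each annulus may be arranged to have one minimum and one saddle, so $F_b$ has no local maxima. Its exterior is therefore obtained from the exterior of $L_{m,b}$ by attaching handles of index at least $2$. Passing to covers, we see that $H_1(\Sigma_q(L_{m,b});\Q) \to H_1(Z_b;\Q)$ is surjective. Both boundary components of $Z_b$ are rational homology spheres by Lemma \ref{lem:seifert}. Hence $b_1(Z_b) = 0$, and $b_3(Z_b) = 1$ by duality. Since $\chi(Z_b) = -(q-1)\chi(F_b) = 0$, we get $b_2(Z_b) = 0$.

The spin structures $\s_0$ on the two ends extend over $Z_b$, so their correction terms agree \cite{osa}. The last statement now follows from Lemma \ref{lem:seifert}.
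\end{proof}

\section{Discs in definite $4$-manifolds}\label{sec:discs}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
Put $n = m+2b$. Starting from $L_{m,b}$, perform $n-1$ oriented band moves in succession, each joining two different components. At every stage twist the band enough for Proposition \ref{prop:band} to hold. This is possible because $\Sigma_q(L_{m,b})$ is a rational homology sphere and the proposition preserves this condition. Let $K$ be the resulting knot.

The circle bundle $\partial X_1 \to E$ is the Hopf fibration. So the components of $L_{m,b}$ bound disjoint fibre discs in $X_1$, of which $m+b$ meet $E$ positively and $b$ meet it negatively. Attaching the $n-1$ bands in a collar of the boundary gives a disc of type $(m,b)$ bounding $K$.

Let $F \subset D^4$ be the pushed-in fibre surface of $T_{m,m}$, and let $\sigma_0$ be the signature of the $q$-fold cover of $D^4$ branched over $F$. Set $\ell_0 = \ell_q(T_{m,m})$. Both numbers depend only on $m$ and $q$, and both vanish when $m=1$. The union of $F$, $F_b$ and the saddle cobordisms is a connected oriented surface in $D^4$ bounding $K$. Novikov additivity and Propositions \ref{prop:band} and \ref{prop:links} give
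\[
\sigma^{(q)}(K) = \sigma_0 - (q-1)(n-1), \qquad \ell_q(K) = \ell_0 - \frac{(q-1)(n-1)}{4}.
\]
Therefore $\kappa_q(K) = \sigma_0/4 - \ell_0$, which is independent of $b$. Define
\[
C(m,q) = \frac{1}{q-1}\left( \frac{\sigma_0}{2} + \max\left\{0, \frac{\sigma_0}{4} - \ell_0\right\} \right) - \frac{m-1}{2}.
\]
Then $C(1,q) = 0$. Since $(n-1)/2 = b + (m-1)/2$, inequality (\ref{equ:lower}) becomes $y_q(K) \ge b - C(m,q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Permutations and sign changes of the coordinates of $\Z^k$ are realised by diffeomorphisms of $X_k$ fixing the boundary. So we may assume that $m = a_1$ is positive and not divisible by $q$. Choose a knot $K'$ which bounds a disc in $X_{k-1}$ in the class $(a_2,\dots,a_k)$. Such a knot is obtained by banding together fibre discs in the summands, and we take the unknot if the class is zero.

Let $K_b$ be the knot given by Theorem \ref{thm:quant}. The boundary connected sum of the two discs is a disc in $X_k$ in the class $a$, bounding $K_b \# K'$. Finally
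\[
y_q(K_b \# K') \ge b - C(m,q) + y_q(K'),
\]
and the right hand side tends to infinity with $b$.
\end{proof}

\end{document}
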